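\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\pp}{\mathfrak p}
\newcommand{\mm}{\mathfrak m}
\newcommand{\jb}{\mathbf j}
\newcommand{\Rees}{\mathcal R}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\con}{conv}
\DeclareMathOperator{\height}{height}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Examples}[Theorem]{Examples}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{Powers and products of monomial ideals of intersection type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If the $k$th power of a monomial ideal in $n$ variables is an intersection of powers of monomial prime ideals, and $k\geq\lfloor n/2\rfloor$, then so is every higher power. We prove this, extend it to products of any number of ideals, and show that the bounds are optimal. For each $k$ we also classify the edge ideals whose $k$th power is such an intersection.
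\end{abstract}
\maketitle

\section*{Introduction}

A monomial ideal in $S=K[x_1,\ldots,x_n]$ is of \emph{intersection type} if it is an intersection of powers of monomial prime ideals. Herzog and Vladoiu \cite[Theorem 1.1]{HV} characterized these ideals by an inequality for the socle degrees of their monomial localizations. Their criterion treats one ideal at a time, and the property is not inherited by powers. For example, they found an ideal whose first and third powers are of intersection type while its square is not. Even for edge ideals they left open when all powers are of intersection type. Intersection formulas for all products of a family of ideals were later studied by Bruns and Conca \cite{BC}.

In Section 1 we show that the socle inequality for a single power controls all higher powers. Let $\ell\leq n$ be the analytic spread of $I$. By Theorem~\ref{main}, if $I^k$ is of intersection type for one $k\geq\lfloor\ell/2\rfloor$, then $I^j$ is of intersection type for all $j\geq k$. The theorem also gives a primary decomposition of all these powers, which is the canonical one for $j\geq \ell-1$. In particular, for $\ell\leq 3$ the hypothesis of Herzog and Vladoiu on $I$ alone yields their conclusion for every power of $I$. We obtain this from Theorem~\ref{products}, which treats products of $r$ ideals. There the bound is $\min\{\ell-1,\lfloor(\ell+r-1)/2\rfloor\}$, with $\ell$ the analytic spread of the product of the $r$ ideals.

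Finite tests are known for two related properties. A monomial ideal is normal if its first $n-1$ powers are integrally closed \cite{RRV}, and $n$ may be replaced by $\ell$ \cite{Si}. For a squarefree monomial ideal with $\mu$ generators, all symbolic and ordinary powers agree if the first $\lceil\mu/2\rceil$ do \cite{MN}. Nasernejad and Toledo \cite{NT} replaced $\mu$ by a rank modulo $2$ which is at most $n+1$. These tests assume the property for all powers up to the bound, whereas we assume it for one power. They also do not decide our question, because the powers of a normal ideal can be of intersection type for an arbitrarily long time and then cease to be. The cause is a facet of the Newton polyhedron whose normal is not a $0/1$-vector. The main step of our proof shows that any such facet is detected by the $k$th power. Passing through half-integral points to prove integrality is an idea of Lov\'asz \cite{Lo}; see also \cite[Chapter 22]{Sch}, and \cite{ACGT} for dyadic approximation. Linear dependence modulo $2$ is used for symbolic powers in \cite{NT}.

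In Section 2 we solve the classification problem for graphs posed in \cite{HV}. By Theorem~\ref{graphs}, the $k$th power of an edge ideal is of intersection type precisely when every odd cycle of length at most $2k-1$ is dominating. The case $k=2$ is \cite[Theorem 2.12]{HV}. Odd cycles are treated in \cite{JKV}, and further graphs with dominating odd cycles in \cite{GHOS,JK}. Our proof uses matchings in vertex-weighted graphs, as in the work of Lam and Trung \cite{LT}. We then show in Proposition~\ref{sharp} that the bounds of Section 1 are optimal for every $n$ and every $r$.

In the last section we describe the ideals all of whose powers are of intersection type. Theorem~\ref{all} shows that the socle inequality for $I^k$ has to be checked only at primes of height at least $2k$. It also shows that the property is equivalent to each variable generating a radical ideal of the Rees algebra.

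\section{When are the powers of a monomial ideal of intersection type?}

Throughout, $K$ is any field, $\mm=(x_1,\ldots,x_n)$, and monomial ideals are nonzero. The unit ideal is allowed and counts as the empty intersection. For $\emptyset\neq F\subset[n]$ we put $\pp_F=(x_i: i\in F)$ and $u(F)=\sum_{i\in F}u_i$, and we write $\chi_F$ for the characteristic vector of $F$. For a monomial prime ideal $\pp$, the monomial localization $I(\pp)\subset S(\pp)$ is obtained by setting the variables outside $\pp$ equal to $1$. This operation commutes with products and intersections, so it preserves intersection type. For a graded module $M$, $\min(M)$ and $\max(M)$ are the least and the largest degree of a nonzero homogeneous element.

By \cite[Theorem 1.1]{HV}, a monomial ideal $I$ is of intersection type if and only if
\begin{equation}\label{socle}
\min(I(\pp))>\max(\Soc(S(\pp)/I(\pp)))\quad\text{for all }\pp\in\Ass(S/I).
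\end{equation}
In that case $I$ has a unique irredundant presentation as an intersection of powers of monomial prime ideals, called its \emph{canonical primary decomposition}. Moreover $I$ is then integrally closed \cite[Proposition 3.1]{HV}.

Set $\tau_I(F)=\min\{u(F): x^u\in I\}=\min(I(\pp_F))$. Then $\tau_{IJ}=\tau_I+\tau_J$, and $I\subset\pp_F^d$ if and only if $d\leq\tau_I(F)$. Hence $I$ is of intersection type if and only if $x^u\in I$ for every $u\in\ZZ^n$ with
\begin{equation}\label{system}
u(F)\geq\tau_I(F)\quad\text{for all }\emptyset\neq F\subset[n].
\end{equation}
The inequalities with $|F|=1$ force $u\in\NN^n$.

The Newton polyhedron $\con(I)$ is the convex hull of $\{u: x^u\in I\}$. Its lattice points are the exponent vectors of the monomials in the integral closure of $I$, and $\con(IJ)=\con(I)+\con(J)$. By the \emph{normal} of a facet we mean its primitive inner normal vector, which lies in $\NN^n$. Each unit vector $e_i$ is such a normal, and a facet is compact if and only if all entries of its normal are positive. We say that $I$ has \emph{$0/1$-facets} if all normals are $0/1$-vectors. In this case $\con(I)$ is the set of real solutions of \eqref{system}.

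The polyhedron $\con(I(\pp_F))$ is the projection of $\con(I)$ to $\RR^F$. Its facet normals are those facet normals of $\con(I)$ whose support lies in $F$. We let $\ell(I)$ be one more than the largest dimension of a compact face of $\con(I)$. For proper $I$ this is the analytic spread \cite{BA}. A compact face of $\con(I(\pp_F))$ is covered by projections of compact faces of $\con(I)$, so that $\ell(I(\pp_F))\leq\ell(I)\leq n$.

\begin{Theorem}\label{main}
Let $I$ be a monomial ideal, let $\ell=\ell(I)$, and let $k\geq\lfloor\ell/2\rfloor$ be a positive integer.
\begin{enumerate}
\item[(a)] The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $I^j$ is of intersection type for all $j\geq k$;
\item[(ii)] $I^k$ is of intersection type, that is, for all $\pp\in\Ass(S/I^k)$ one has
\[
k\min(I(\pp))>\max(\Soc(S(\pp)/I(\pp)^k));
\]
\item[(iii)] $I^k$ is integrally closed and $I$ has $0/1$-facets.
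\end{enumerate}
\item[(b)] If these conditions hold, then for all $j\geq k$
\[
I^j=\bigcap_{\pp}\pp^{\,j\min(I(\pp))},
\]
where $\pp$ runs over the monomial prime ideals containing $I$ with $\ell(I(\pp))=\height\pp$. If also $j\geq\ell-1$, this is the canonical primary decomposition of $I^j$.
\end{enumerate}
\end{Theorem}

Part (a) is the case $r=1$ of the next theorem. For monomial ideals $I_1,\ldots,I_r$ and $\jb\in\NN^r$ we write $I^{\jb}=I_1^{j_1}\cdots I_r^{j_r}$ and $|\jb|=j_1+\cdots+j_r$.

\begin{Theorem}\label{products}
Let $I_1,\ldots,I_r$ be monomial ideals, let $\ell=\ell(I_1\cdots I_r)$, and set
\[
N=\min\Big\{\ell-1,\ \Big\lfloor\frac{\ell+r-1}{2}\Big\rfloor\Big\}.
\]
For a positive integer $k\geq N$ the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $I^{\jb}$ is of intersection type whenever $|\jb|\geq k$;
\item[(ii)] $I^{\jb}$ is of intersection type whenever $|\jb|=k$;
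\item[(iii)] $I^{\jb}$ is integrally closed whenever $|\jb|=k$, and $I_1\cdots I_r$ has $0/1$-facets.
\end{enumerate}
\end{Theorem}

We first prove a statement on affine semigroups. Let $V\subset\ZZ^m$ be a nonempty finite set, and let $\deg\colon\ZZ^m\to\ZZ$ be a linear form with $\deg v=1$ for all $v\in V$. We write $\NN V$, $\ZZ V$, $\RR_+V$ and $\RR V$ for the semigroup, group, cone and vector space generated by $V$. A subset $B\subset V$ is called \emph{fractional} if it is linearly independent and $\sum_{b\in B}\lambda_bb\in\ZZ^m$ for some real numbers $0<\lambda_b<1$.

\begin{Proposition}\label{semigroup}
Let $k\geq1$. Assume that every fractional subset of $V$ has at most $2k+1$ elements, and that every lattice point of degree $k$ in $\RR_+V$ belongs to $\NN V$. Then
\begin{enumerate}
\item[(a)] $\ZZ V=\RR V\cap\ZZ^m$;
\item[(b)] every lattice point of degree at least $k$ in $\RR_+V$ belongs to $\NN V$.
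\end{enumerate}
\end{Proposition}

\begin{proof}
Let $B$ be fractional with coefficients $\lambda_b$. Then
\[
p=\sum_{b\in B}\lambda_bb\quad\text{and}\quad p'=\sum_{b\in B}(1-\lambda_b)b
\]
are lattice points of $\RR_+V$ whose degrees add up to $|B|\leq 2k+1$. So one of them has degree at most $k$. We use this twice.

(a) Let $z\in\RR V\cap\ZZ^m$. Express $z$ in a basis of $\RR V$ contained in $V$ and take fractional parts of the coefficients. This gives a fractional set with $p\equiv z$ and $p'\equiv-z$ modulo $\ZZ V$. Choose $q\in\{p,p'\}$ with $\deg q\leq k$, and choose $v\in V$. By assumption $q+(k-\deg q)v\in\NN V$. Hence $q\in\ZZ V$, and so $z\in\ZZ V$.

(b) We first show:
\begin{equation}\label{half}
\text{if $u\in\ZZ^m$, $\deg u\geq k$ and $2u\in\NN V$, then $u\in\NN V$.}
\end{equation}
Write $2u=v_1+\cdots+v_t$ with $v_i\in V$, repetitions being allowed. The polytope
\[
\Pi=\Big\{\lambda\in[0,1]^t:\ \sum_i\lambda_iv_i=u\Big\}
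\]
contains $(\frac12,\ldots,\frac12)$ and is invariant under $\lambda\mapsto(1-\lambda_1,\ldots,1-\lambda_t)$. Let $\lambda$ be a vertex of $\Pi$. The $v_i$ with $0<\lambda_i<1$ are linearly independent, and
\[
p=\sum_{0<\lambda_i<1}\lambda_iv_i=u-\sum_{\lambda_i=1}v_i
\]
is a lattice point. So these $v_i$ form a fractional set. Passing to the opposite vertex replaces $p$ by $p'$, and we may therefore assume that $\deg p\leq k$. Exactly $\deg u-\deg p\geq k-\deg p$ indices satisfy $\lambda_i=1$. Add $k-\deg p$ of the corresponding $v_i$ to $p$. The result has degree $k$ and hence lies in $\NN V$. Adding the remaining ones gives $u\in\NN V$, which proves \eqref{half}.

Now let $u\in\RR_+V$ be a lattice point of degree at least $k$, and let $\Phi$ be the smallest face of $\RR_+V$ containing $u$. A sum of elements of $V$ lies in $\Phi$ only if all summands do. Thus $V\cap\Phi$ satisfies our hypotheses, and we may assume that $V\subset\Phi$. Then $u=\sum_v\mu_vv$ with all $\mu_v>0$. By (a) we also have $u=\sum_v\gamma_vv$ with $\gamma\in\ZZ^V$. The lattice $\Lambda\subset\ZZ^V$ of integer relations among the elements of $V$ spans the space of real relations, so $\bigcup_h2^{-h}\Lambda$ is dense in that space. Approximating $\mu-\gamma$, we find a vector with positive entries in $\gamma+2^{-h}\Lambda$ for some $h$. Hence $2^hu\in\NN V$, and $h$ applications of \eqref{half} give $u\in\NN V$.
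\end{proof}

We return to the setting of Theorem~\ref{products}. Let $f_1,\ldots,f_r$ be the unit vectors of $\ZZ^r$, and grade $\ZZ^n\times\ZZ^r$ by $\deg(u,\jb)=|\jb|$. For $a\in\ZZ^n$ with positive entries we put
\begin{gather*}
\alpha_c=\min\{a\cdot v: x^v\in I_c\},\qquad \varphi_a(u,\jb)=a\cdot u-\sum_{c=1}^rj_c\alpha_c,\\
V_a=\{(v,f_c):\ 1\leq c\leq r,\ x^v\in I_c,\ a\cdot v=\alpha_c\}.
\end{gather*}
The set $V_a$ is finite. We call $c$ the \emph{color} of $(v,f_c)$. The face of a Minkowski sum on which $a$ is minimal is the sum of the corresponding faces of the summands. Therefore, for $u\in\ZZ^n$ and $0\neq\jb\in\NN^r$,
\begin{equation}\label{cone}
\begin{aligned}
(u,\jb)\in\RR_+V_a&\iff u\in\con(I^{\jb})\ \text{ and }\ \varphi_a(u,\jb)=0,\\
(u,\jb)\in\NN V_a&\iff x^u\in I^{\jb}\ \text{ and }\ \varphi_a(u,\jb)=0.
\end{aligned}
\end{equation}

\begin{Lemma}\label{count}
Let $B\subset V_a$ be linearly independent, and suppose that no color occurs exactly once in $B$. Then $|B|\leq 2N+1$. Consequently, if $k\geq\max\{1,N\}$ and $I^{\jb}$ is integrally closed whenever $|\jb|=k$, then Proposition~\ref{semigroup} applies to $V_a$.
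\end{Lemma}

\begin{proof}
Suppose that $s$ colors occur in $B$. In each of these colors, subtract one element of $B$ from the others. This gives $|B|-s$ linearly independent vectors of $\RR^n\times\{0\}$. They are parallel to the compact face of $\con(I_1\cdots I_r)$ on which $a$ is minimal, so $|B|-s\leq\ell-1$. From $s\leq r$ we get $|B|\leq\ell+r-1$, and from $2s\leq|B|$ we get $|B|\leq2(\ell-1)$. Hence $\lfloor|B|/2\rfloor\leq N$.

In a fractional set no color $c$ occurs exactly once, since otherwise the $f_c$-coordinate of $\sum\lambda_bb$ would not be an integer. This gives the first hypothesis of Proposition~\ref{semigroup}. The second follows from \eqref{cone}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{products}]
(i)$\Rightarrow$(ii) is trivial.

(ii)$\Rightarrow$(iii): Ideals of intersection type are integrally closed, so only the facets need attention. Let $a$ be the normal of a facet of $\con(I_1\cdots I_r)$, and let $F$ be its support. Monomial localization at $\pp_F$ preserves (ii), does not increase $N$, and keeps $a$ as a facet normal. So we may assume that all entries of $a$ are positive. Suppose that $a\neq(1,\ldots,1)$. As $a$ is primitive, its entries are not all equal. If some entry $a_p$ is even, put $z=-e_p$. Otherwise choose $p,q$ with $a_q<a_p$ and put $z=e_q-e_p$. In both cases
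\[
a\cdot z\ \text{ is negative and even},\qquad z(E)\geq-1\ \text{ for all }E\subset[n].
\]

Since $a$ defines a facet and every color occurs in $V_a$, the set $V_a$ spans the kernel of $\varphi_a$. By Lemma~\ref{count} and Proposition~\ref{semigroup}(a), it generates the group of all lattice points in this kernel. Choose $y\in\ZZ^n$ with $2\,a\cdot y=a\cdot z$, which is possible because $a$ is primitive. Then $(z-2y,0)\in\ZZ V_a$. Hence there is a subset $B\subset V_a$ with
\[
\sum_{b\in B}b\equiv(z,0)\pmod 2.
\]
Take $B$ as small as possible. Then $B$ is linearly independent modulo $2$, and therefore over $\RR$. The last $r$ coordinates show that each color occurs an even number of times in $B$. Thus $|B|$ is even, and $|B|/2\leq N\leq k$ by Lemma~\ref{count}.

Choose $b_0\in V_a$ and define the lattice point
\[
(u,\jb)=\frac12\Big((z,0)+\sum_{b\in B}b\Big)+\Big(k-\frac{|B|}{2}\Big)b_0 .
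\]
Then $\jb\in\NN^r$ and $|\jb|=k$. Every $(v,f_c)\in V_a$ satisfies $v(E)\geq\tau_{I_c}(E)$. So for all nonempty $E\subset[n]$,
\[
u(E)\geq\sum_cj_c\tau_{I_c}(E)-\frac12=\tau_{I^{\jb}}(E)-\frac12 .
\]
Both $u(E)$ and $\tau_{I^{\jb}}(E)$ are integers, so $u$ satisfies \eqref{system} for the ideal $I^{\jb}$. By (ii) we get $x^u\in I^{\jb}$, and hence $\varphi_a(u,\jb)\geq0$. But $\varphi_a(u,\jb)=a\cdot z/2<0$, a contradiction.

(iii)$\Rightarrow$(i): Let $|\jb|\geq k$ and write $\tau=\tau_{I^{\jb}}$. The normal fan of $\con(I_1\cdots I_r)$ refines that of $\con(I^{\jb})$. Hence $I^{\jb}$ has $0/1$-facets, and $\con(I^{\jb})$ is defined by the inequalities $u(F)\geq\tau(F)$. It suffices to show that $x^u\in I^{\jb}$ for each componentwise minimal integer solution $u$ of this system.

For each $i$ the vector $u-e_i$ is not a solution. So there is a set $F_i$ containing $i$ with $u(F_i)=\tau(F_i)$. The vector $a=\chi_{F_1}+\cdots+\chi_{F_n}$ has positive entries, and its minimum on $\con(I^{\jb})$ is attained at $u$. By \eqref{cone} we have $(u,\jb)\in\RR_+V_a$. Lemma~\ref{count} and Proposition~\ref{semigroup}(b) give $(u,\jb)\in\NN V_a$, so that $x^u\in I^{\jb}$.
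\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $r=1$ we have $N=\lfloor\ell/2\rfloor$. So (a) follows from Theorem~\ref{products} and \eqref{socle}.

(b) Let $\mathcal F$ be the collection of sets $F$ for which $\chi_F$ is a facet normal of $\con(I)$. Since $I$ has $0/1$-facets, $F\in\mathcal F$ if and only if $\con(I(\pp_F))$ has a compact facet, that is, if and only if $\ell(I(\pp_F))=|F|$. For $j\geq k$ the ideal $I^j$ is integrally closed, and therefore
\[
I^j=\bigcap_{F\in\mathcal F}\pp_F^{\,j\tau_I(F)}.
\]
Omitting the terms with $\tau_I(F)=0$ gives the stated formula.

Let $j\geq\max\{k,\ell-1\}$, and let $F\in\mathcal F$ with $\tau_I(F)>0$. We show that the component belonging to $F$ cannot be omitted. After localizing at $\pp_F$ we may assume that $F=[n]$, and then $j\geq n-1$. The case $n=1$ is clear, so let $n\geq2$. Choose a face $\Psi$ of dimension $n-2$ of the compact facet of $\con(I)$. It lies in exactly one other facet, with normal $\chi_G$ say, and $G\neq[n]$. Let $w$ be a sum of $j$ vertices of $\Psi$, among which $n-1$ are affinely independent. Then $w/j$ lies in the relative interior of $\Psi$. Hence $w(E)\geq j\tau_I(E)+1$ for all $E\in\mathcal F\setminus\{G,[n]\}$. For $i\notin G$, the vector $w-e_i$ thus satisfies every facet inequality of $j\con(I)$ except the one for $[n]$. So $x^{w-e_i}$ lies in all components other than the $\mm$-primary one, but not in $I^j$.
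\end{proof}

By Theorem~\ref{main}, either no power $I^j$ with $j\geq\lfloor\ell/2\rfloor$ is of intersection type, or those which are form a half-line.

\begin{Examples}
(1) Let $J$ be the Stanley--Reisner ideal of the six-vertex triangulation of the real projective plane. By \cite[Examples 1.2 and 2.2]{HV}, $J^2$ is not of intersection type and $J^3$ is. Since $\ell(J)\leq6$, the ideal $J^j$ is of intersection type for every $j\neq2$.

(2) The start of the half-line cannot be bounded in terms of $n$. For $d\geq3$ let $I=(x^d,x^{d-1}y,xy^{d-1},y^d)\subset K[x,y]$. Then $I^j$ is of intersection type if and only if $I^j=(x,y)^{dj}$, which holds precisely for $j\geq d-2$.

(3) The bound $\ell-1$ in Theorem~\ref{main}(b) was obtained for polymatroidal ideals in \cite{HQ}. It cannot be lowered. If $I$ is generated by all squarefree monomials of degree $n-1$, then $\ell=n$, and by \cite[Examples 2.5(a)]{HV} one has $\mm\in\Ass(S/I^j)$ if and only if $j\geq n-1$.
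\end{Examples}

\section{Classes of powers and products of intersection type}

\noindent\emph{Edge ideals.} Let $G$ be a simple graph on $[n]$ and $I=I(G)$ its edge ideal. The symbolic power $I^{(k)}$ is the intersection of the ideals $\pp_F^k$, where $F$ runs over the vertex covers of $G$. A cycle of $G$ is \emph{dominating} if every vertex of $G$ has a neighbor on it.

For $u\in\NN^n$ let $G^u$ be the graph obtained by replacing each vertex $i$ by $u_i$ copies, two copies being adjacent when their originals are. We write $\nu(\Gamma)$ for the matching number of a graph $\Gamma$. Then $x^u\in I^k$ if and only if $\nu(G^u)\geq k$.

We use the Gallai--Edmonds theorem in the following form; see \cite[Section 2.2]{Di}. Every graph $\Gamma$ has a set of vertices $A$ such that all connected components $X$ of $\Gamma-A$ are factor-critical and
\begin{equation}\label{ge}
\nu(\Gamma)=|A|+\sum_X\frac{|X|-1}{2}.
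\end{equation}
Here $X$ is \emph{factor-critical} if deleting any one vertex leaves a graph with a perfect matching. Such a graph is not bipartite unless it is a single vertex.

\begin{Theorem}\label{graphs}
Let $G$ be a graph without isolated vertices, let $I=I(G)$, and let $k\geq1$. The following conditions are equivalent:
\begin{enumerate}
\item[(a)] $I^k$ is of intersection type;
\item[(b)] $I^k=I^{(k)}\cap\mm^{2k}$;
\item[(c)] every odd cycle of $G$ of length at most $2k-1$ is dominating.
\end{enumerate}
In particular, all powers of $I$ are of intersection type if and only if all odd cycles of $G$ are dominating.
\end{Theorem}

\begin{proof}
(b)$\Rightarrow$(a) is clear.

(a)$\Rightarrow$(c): Suppose that $C$ is a cycle of length $2s-1$ with $s\leq k$, and that the set $D$ of vertices with no neighbor on $C$ is nonempty. Choose a maximal independent subset $D_0$ of $D$, and let $\pp=(x_i: i\notin D_0)$. The ideal $I(\pp)$ is generated by the variables adjacent to a vertex of $D_0$ and by the edges disjoint from $D_0$. It contains a variable, because $G$ has no isolated vertices. Hence $\min(I(\pp)^k)=k$.

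Choose an edge $\{p,q\}$ of $C$ and put $g=(x_px_q)^{k-s}\prod_{i\in C}x_i$. This monomial has degree $2k-1$ and lies in $I^{k-1}$. No vertex of $C$ is adjacent to $D_0$, so $g\notin I(\pp)^k$. If $i\notin D$, then $i$ has a neighbor $h$ on $C$, and $C-h$ has a perfect matching. Thus $x_ig\in I(\pp)^k$. If $i\in D\setminus D_0$, then $x_i\in I(\pp)$ by the maximality of $D_0$, and again $x_ig\in I(\pp)^k$. So $g$ gives a nonzero socle element of $S(\pp)/I(\pp)^k$ of degree $2k-1\geq k$. This contradicts \eqref{socle} for $I^k$.

(c)$\Rightarrow$(b): Only the inclusion $I^{(k)}\cap\mm^{2k}\subset I^k$ needs proof. Let $x^u\in I^{(k)}\setminus I^k$, and choose $A$ as in \eqref{ge} for $\Gamma=G^u$. We have $\nu(\Gamma)\leq k-1$.

Suppose that all components of $\Gamma-A$ are single vertices. Then $A$ is a vertex cover of $\Gamma$ with at most $k-1$ elements. The vertices of $G$ all of whose copies lie in $A$ form a vertex cover $F$ of $G$ with $u(F)\leq k-1$. This contradicts $x^u\in I^{(k)}$.

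So some component $X$ is not bipartite, and $|X|\leq2\nu(\Gamma)+1\leq 2k-1$. An odd cycle of $X$ projects to a closed walk of odd length in $G$. This walk contains an odd cycle $C$ of length at most $2k-1$, and every vertex of $C$ has a copy in $X$. By (c), every vertex of $\Gamma$ has a neighbor in $X$. Therefore $X$ is the only component of $\Gamma-A$, and
\[
\deg x^u=|A|+|X|\leq 2\nu(\Gamma)+1\leq2k-1.
\]
Thus $x^u\notin\mm^{2k}$.
\end{proof}

The last part of the proof also contains the known fact (see \cite{RTY}) that
\begin{equation}\label{girth}
I(G)^k=I(G)^{(k)}\quad\text{if $G$ has no odd cycle of length at most $2k-1$.}
\end{equation}

\medskip
\noindent\emph{Products attaining the bound.} Since $\ell\leq n$, Theorem~\ref{products} applies to any $r$ monomial ideals of $S$ as soon as $k\geq\min\{n-1,\lfloor(n+r-1)/2\rfloor\}$. No smaller number has this property.

\begin{Proposition}\label{sharp}
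Let $n\geq2$, $r\geq1$ and $N=\min\{n-1,\lfloor(n+r-1)/2\rfloor\}$. There exist monomial ideals $I_1,\ldots,I_r\subset S$ such that $I^{\jb}$ is of intersection type whenever $|\jb|<N$, but not for all $\jb$ with $|\jb|=N$.
\end{Proposition}

\begin{proof}
For $N=1$ take all ideals equal to $(x_1,x_2^2)$. Let $N\geq2$. We may repeat an ideal, and we may leave a variable unused. So we may assume that $n=2s+r-1$ and $N=s+r-1$ for some $s\geq1$.

Let $C$ be a cycle of length $2N-1$, and choose an independent set $W=\{w_2,\ldots,w_r\}$ of $r-1\leq N-1$ of its vertices. Label the other $2N-r=n-1$ vertices by $1,\ldots,n-1$. Put
\[
I_1=I(C-W)+(x_n).
\]
For $c\geq2$ let $I_c$ be generated by the two variables which correspond to the neighbors of $w_c$.

Given $u\in\NN^n$ and $\jb\in\NN^r$, let $\Gamma$ be obtained from $C$ by taking $u_i$ copies of $i$ and $j_c$ copies of $w_c$. We claim that
\begin{equation}\label{member}
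x^u\in I^{\jb}\iff x^u\in I_2^{j_2}\cdots I_r^{j_r}\ \text{ and }\ \nu(\Gamma)+u_n\geq|\jb|.
\end{equation}
Indeed, $x^u\in I^{\jb}$ means that $\Gamma$ has a matching which covers all copies of $W$ and has at least $j_1-u_n$ further edges. This implies the right-hand side. Conversely, the first condition on the right gives a matching which covers all copies of $W$. Augmenting paths turn it into a maximum matching which still covers them. Exactly $j_2+\cdots+j_r$ of its edges meet a copy of $W$, since $W$ is independent. By the second condition it has at least $j_1-u_n$ further edges.

Let $|\jb|<N$. By \eqref{girth}, the condition $\nu(\Gamma)\geq|\jb|-u_n$ holds if and only if
\[
u(F\setminus W)+u_n\geq|\jb|-\sum_{w_c\in F}j_c\quad\text{for every vertex cover $F$ of $C$.}
\]
Each of these inequalities defines a power of a monomial prime ideal, or the unit ideal. The product $I_2^{j_2}\cdots I_r^{j_r}$ of monomial prime ideals is polymatroidal, hence of intersection type \cite[Proposition 2.1]{HV}. By \eqref{member}, $I^{\jb}$ is of intersection type.

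Finally let $\jb=(s,1,\ldots,1)$, so that $|\jb|=N$, and let $u=(1,\ldots,1,0)$. Then $\Gamma=C$. The first condition in \eqref{member} holds, as one sees by matching each $w_c$ with its successor on $C$. The second fails, since $\nu(C)=N-1$. Doubling one vertex of an odd cycle creates a perfect matching. Hence increasing any entry of $u$ by one makes the second condition true as well. So $x^u$ gives a nonzero socle element of $S/I^{\jb}$. Its degree is $n-1=2s+r-2\geq N=\min(I^{\jb})$. By \eqref{socle}, $I^{\jb}$ is not of intersection type.
\end{proof}

For $r=1$ and $n=2s\geq 4$ the ideal is $(x_1x_2,x_2x_3,\ldots,x_{n-1}x_1,x_n)$. It shows that the bound in Theorem~\ref{main} is optimal. For unrestricted $r$ we obtain:

\begin{Corollary}
Let $n\geq 2$, and let $\mathcal I$ be any family of monomial ideals of $S$. If all products of at most $n-1$ members of $\mathcal I$ are of intersection type, repetitions being allowed, then all products of members of $\mathcal I$ are of intersection type. The number $n-1$ is optimal.
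\end{Corollary}

\section{Some properties of ideals all of whose powers are of intersection type}

Let $\Rees(I)=S[It]$ be the Rees algebra of $I$. Condition (e) below is a counterpart of the theorem of Huneke, Simis and Vasconcelos \cite{HSV}, by which the symbolic and ordinary powers of a squarefree monomial ideal agree if and only if its associated graded ring is reduced.

\begin{Theorem}\label{all}
For a monomial ideal $I$ the following conditions are equivalent:
\begin{enumerate}
\item[(a)] all powers of $I$ are of intersection type;
\item[(b)] $I^k$ is of intersection type for $1\leq k\leq\ell(I)/2$;
\item[(c)] $k\min(I(\pp))>\max(\Soc(S(\pp)/I(\pp)^k))$ for all $k\geq 1$ and all $\pp\in\Ass(S/I^k)$ with $2k\leq\ell(I(\pp))$;
\item[(d)] $I$ is normal and has $0/1$-facets;
\item[(e)] $\Rees(I)/x_i\Rees(I)$ is reduced for $i=1,\ldots,n$.
\end{enumerate}
\end{Theorem}

\begin{proof}
An ideal with $\ell(I)=1$ is principal, and then all its powers are of intersection type. Hence (a)$\Leftrightarrow$(b) follows from Theorem~\ref{main}. The implication (a)$\Rightarrow$(c) follows from \eqref{socle}, and (d)$\Rightarrow$(a) from \eqref{system}.

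(c)$\Rightarrow$(a): Suppose that (a) fails. Let $k$ be minimal such that $I^k$ is not of intersection type, and let $\pp$ be a prime at which \eqref{socle} fails for $I^k$. Then $I(\pp)^k$ is not of intersection type, while all lower powers of $I(\pp)$ are. The equivalence of (a) and (b) for $I(\pp)$ gives $2k\leq\ell(I(\pp))$. This contradicts (c).

(a)$\Rightarrow$(e): The radical of $x_i\Rees(I)$ is generated by monomials. Let $x^ut^k\in\Rees(I)$ be a monomial whose $m$th power lies in $x_i\Rees(I)$. For every $F$ containing $i$ we then have $m\,u(F)-1\geq mk\,\tau_I(F)$, and hence $u(F)-1\geq k\,\tau_I(F)$. Thus $u-e_i$ satisfies \eqref{system} for $I^k$. So $x^ut^k\in x_i\Rees(I)$.

(e)$\Rightarrow$(d): Let $x^u$ be integral over $I^k$, say $x^{mu}\in I^{mk}$, and assume that $x_ix^u\in I^k$. Then $(x_ix^ut^k)^m\in x_i\Rees(I)$. By (e) we get $x_ix^ut^k\in x_i\Rees(I)$, that is, $x^u\in I^k$. Every monomial has a monomial multiple in $I^k$. Removing one variable at a time, we see that $I^k$ is integrally closed. So $I$ is normal.

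Now let $a\cdot\xi\geq\alpha$ define a facet of $\con(I)$ with normal $a$, and suppose that $a_i\geq2$. Choose $z\in\ZZ^n$ with $a\cdot z=1$, and a rational point $y$ in the relative interior of the facet. Let $h$ be a large integer with $hy\in\ZZ^n$, and put $u=hy+z$. Then
\[
a\cdot u=h\alpha+1\quad\text{and}\quad a\cdot(a_iu-e_i)=a_ih\alpha.
\]
All other facet inequalities are strict at $y$. So for large $h$ we have $u\in h\con(I)$ and $a_iu-e_i\in a_ih\con(I)$. By normality, $x^ut^h\in\Rees(I)$ and $(x^ut^h)^{a_i}\in x_i\Rees(I)$. But $a\cdot(u-e_i)<h\alpha$, so $x^ut^h\notin x_i\Rees(I)$. This contradicts (e).
\end{proof}

Since $\ell(I(\pp))\leq\height\pp$, condition (c) involves $I^k$ only at primes of height at least $2k$.

\begin{Remark}
(a) Theorem~\ref{main} does not extend to arbitrary ideals, with intersections of symbolic powers of prime ideals in place of ideals of intersection type. Let $f=xy(x+y)$ and $I=(xz,yz,f)\subset K[x,y,z]$. This is the radical ideal of four lines through the origin. The form $zf$ lies in $I^2$ locally away from the origin. It also lies in $\mm^4$, the highest power of $\mm$ containing $I^2$. So it belongs to every symbolic power of a prime ideal which contains $I^2$. But $zf\notin I^2$, because all quartics in $I^2$ are divisible by $z^2$. Thus $I$ is such an intersection and $I^2$ is not, although $\lfloor n/2\rfloor=1$.

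(b) The set of exponents $j$ for which $I^j$ is of intersection type is finite or cofinite by Theorem~\ref{main}. We do not know whether every finite or cofinite set of positive integers arises in this way.
\end{Remark}

\end{document}
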